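\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[COPIES OF $C(K)$ AND $L^1$ IN BOCHNER SPACES]{COPIES OF $C(K)$ AND COMPLEMENTED COPIES OF $L^1$ IN BOCHNER FUNCTION SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space, $1\le p<\infty$, and $K$ an infinite compact metric space. We prove that $L^p(X)$ contains a copy of $C(K)$ if and only if $X$ does. In particular, $L^p(X)$ is universal for separable Banach spaces only when $X$ is. The analogous statement for $L^1$ fails, even for complemented copies: we construct a separable space $X$ with no subspace isomorphic to $L^1$ such that $L^p(X)$ contains a complemented copy of $L^1$ for every $p>1$.
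\end{abstract}

\maketitle

\section{INTRODUCTION}

Throughout, Banach spaces are real, $(\Omega,\Sigma,\lambda)$ is a probability space, and $L^p(\lambda,X)$ is the Bochner space of $X$-valued functions. A \emph{copy} of a Banach space $Y$ is a closed subspace isomorphic to $Y$.

A basic question about Bochner spaces is whether a classical space can occur in $L^p(\lambda,X)$ without already occurring in $X$. For $c_0$, $\ell^1$ and $\ell^\infty$ the answers are well known. If $1<p<\infty$ and $L^p(\lambda,X)$ contains $c_0$, then so does $X$, by a theorem of Kwapie\'n \cite{K}. The same holds for $\ell^1$ (Pisier \cite{Pi}), for $\ell^\infty$ (Mendoza \cite{M1}) and for complemented copies of $\ell^1$ (Mendoza \cite{M2}). Saab and Saab \cite{SS} proved the last statement for spaces of continuous $X$-valued functions. The book \cite{CM} is devoted to this subject.

Talagrand \cite{T1} showed that the $\ell^1$ dichotomy for a sequence in $L^1(\lambda,X)$ can be read from the values of suitable convex combinations. Randrianantoanina \cite{R1} proved a complemented version and deduced that Pe\l czy\'nski's property (V$^*$) passes from $X$ to $L^1(\lambda,X)$. He extended this to measures with values in a dual space in \cite{R2}.

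All these embedding theorems concern sequence spaces. The purpose of this paper is to decide the question for the function spaces $C(K)$ and $L^1$, which are the continuous counterparts of $c_0$ and $\ell^1$. To our knowledge neither case was known. The nearest positive results for $L^1$ concern classes of operators on $L^1$, such as the stability of the near Radon--Nikodym property \cite{RS}. The two cases have opposite answers.

In Section 2 we extend Kwapie\'n's theorem from $c_0$ to every infinite-dimensional separable $C(K)$ space (Theorem 1). As in \cite{R1}, we allow any K\"othe function space without copies of $c_0$ in place of $L^p$. The main step shows that an operator from $C(K)$ into a Bochner space is given, on a large subspace, by bounded operators into $X$.

In Section 3 we show that no such pointwise principle holds for $L^1$. There is a separable space $X$ with no copy of $L^1$ such that, for every $p>1$, the space $L^p([0,1],X)$ contains almost isometric, almost contractively complemented copies of $L^1$ (Theorem 2). Thus the theorems of Pisier, Mendoza, and Saab and Saab all fail when $\ell^1$ is replaced by $L^1$.

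The construction draws on three earlier ideas. The first is the solution of the distortion problem by Odell and Schlumprecht \cite{OS}, which we quote. The second comes from Talagrand's solution of the three-space problem for $L^1$ \cite{T3}: copies of $L^1$ can be destroyed by shrinking the norm on convex sets that are small in measure. That paper also contains the closest earlier example, two spaces without copies of $L^1$ whose product contains one. We prove the version of this idea that we need. The third is the gluing of spaces along the branches of a tree, as in Talagrand's example on the Dunford--Pettis property \cite{T2} and in the amalgamations of Argyros and Dodos \cite{AD}.

For standard facts and notation we refer to \cite{CM}, \cite{DU} and \cite{LT}.

\section{COPIES OF $C(K)$}

In this section $E$ is a Banach lattice which is an ideal of $L^1(\lambda)$, with continuous inclusions $L^\infty(\lambda)\subset E\subset L^1(\lambda)$, and which contains no copy of $c_0$. The spaces $L^p(\lambda)$, $1\le p<\infty$, are examples. Norm bounded increasing sequences in $E$ converge in norm \cite[1.c.4]{LT}. Hence a sequence that is dominated by an element of $E$ and tends to zero in measure tends to zero in $E$. The space $E(X)$ consists of the strongly measurable $f:\Omega\to X$ with $\|f(\cdot)\|\in E$.

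\begin{thm}
Let $K$ be an infinite compact metric space and $X$ a Banach space. Then $E(X)$ contains a copy of $C(K)$ if and only if $X$ does.
\end{thm}

We represent $C(K)$ on a tree. Here a \emph{tree} is a nonempty set $\T$ of finite sequences of positive integers, closed under initial segments, in which each node has either infinitely many children or none. Nodes without children are \emph{leaves}. We write $s\preceq t$ if $s$ is an initial segment of $t$, and $t^-$ for the parent of $t$. A \emph{full subtree} of $\T$ is a tree $\mathcal S\subset\T$ all of whose leaves are leaves of $\T$.

Let $K_\T$ be the set of nodes and infinite branches of $\T$, with the topology generated by the cones $A_s=\{t:s\preceq t\}$, $s\in\T$, and their complements. It is compact and metrizable. The functions $e_s=\chi_{A_s}$ are linearly independent and span a dense subspace of $C(K_\T)$.

Call $F\subset\T$ \emph{initial} if it is finite, nonempty and closed under initial segments. Restriction to $F$ is then an isometry of $\operatorname{span}\{e_s:s\in F\}$ onto $\ell^\infty(F)$. So for a full subtree $\mathcal S$ we may identify $C(K_{\mathcal S})$ with the closed span of $\{e_s:s\in\mathcal S\}$.

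\begin{prop}
Let $T:C(K_\T)\to E(X)$ be an operator. There are a full subtree $\mathcal S$, a function $h\in E$ and operators $T_\omega:C(K_{\mathcal S})\to X$ such that $\|T_\omega\|\le h(\omega)$ and, for each $g\in C(K_{\mathcal S})$, we have $(Tg)(\omega)=T_\omega g$ almost everywhere.
\end{prop}

\begin{proof}
We may assume that $\|T\|\le1$ and that $\T$ is infinite. Fix representatives of the functions $Te_s$, and define $T_\omega$ linearly on the span of the $e_s$ by $T_\omega e_s=(Te_s)(\omega)$.

The functions $\|(Tg)(\cdot)\|$, $\|g\|\le 3$, are uniformly integrable. Otherwise there are disjoint sets $B_n$, a bounded sequence $(g_n)$ and $\delta>0$ with $\int_{B_n}\|Tg_n\|\,d\lambda\ge\delta$. Let $\zeta_n\in L^1(\lambda,X)^*$ be a unit functional norming $\chi_{B_n}Tg_n$. Then $g\mapsto(\zeta_n(\chi_{B_n}Tg))_n$ is a noncompact operator from $C(K_\T)$ to $\ell^1$. This is impossible, since $C(K_\T)$ has property (V) \cite{Pe} and $\ell^1$ has the Schur property.

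On an auxiliary probability space, with probability $\mathbb P$ and expectation $\E$, take independent variables $\theta_t$, $t\in\T\setminus\{\emptyset\}$. Each takes the values $1,-1,3$ with probabilities $\frac12,\frac14,\frac14$, so that $\E\theta_t=1$. Put $\xi_\emptyset=1$ and
\[
\xi_t=\begin{cases}\theta_t\,\xi_{t^-}&\text{if }|\xi_{t^-}|=1,\\ \xi_{t^-}&\text{if }|\xi_{t^-}|=3.\end{cases}
\]
Enumerate $\T$ as $s_0,s_1,\dots$, with parents before children, and set
\[
R_n=e_\emptyset+\sum_{i=1}^n(\xi_{s_i}-\xi_{s_i^-})e_{s_i}.
\]
This is a $C(K_\T)$-valued martingale. Since $R_n(s_i)=\xi_{s_i}$ for $i\le n$, we have $\|R_n\|\le3$. Therefore $Z_n=\|T_\omega R_n\|$ is a uniformly integrable submartingale for $\lambda\otimes\mathbb P$, and it converges in $L^1(\lambda\otimes\mathbb P)$ to a function $Z$. The functions $\E Z_n$ increase and have norm at most $3$ in $E$. Hence $z=\E Z$ belongs to $E$.

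Let $F$ be initial and let $v:F\to\{-1,1\}$ satisfy $v(\emptyset)=1$. The event
\[
D=\{\xi_s=v(s)\text{ for all }s\in F\}=\{\theta_t=v(t)v(t^-)\text{ for all }t\in F\setminus\{\emptyset\}\}
\]
has positive probability. Define $z_{F,v}(\omega)=\E[Z(\omega,\cdot)\mid D]$. Let $g_{F,v}$ be the element of $\operatorname{span}\{e_s:s\in F\}$ that equals $v$ on $F$. For $t\notin F$, the increment $\xi_t-\xi_{t^-}$ has mean zero given $D$. Thus $\E[R_n\mid D]=g_{F,v}$ for large $n$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\|T_\omega g_{F,v}\|\le z_{F,v}(\omega)\quad\text{a.e.}
\end{equation}

Fix a node $s\in F$ which is not a leaf of $\T$, and a sign $a$. For a child $t\notin F$ of $s$, extend $v$ to $v_t$ by $v_t(t)=a$. We claim that
\begin{equation}\label{far}
\|z_{F\cup\{t\},v_t}-z_{F,v}\|_E\longrightarrow0\quad\text{as $t$ runs through the children of $s$.}
\end{equation}
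Indeed, the first function is obtained by conditioning on $D\cap\{\theta_t=av(s)\}$, an event of probability at least $\mathbb P(D)/4$. If $Z$ is replaced by $Z_n$, the two conditional expectations coincide as soon as $t\notin\{s_0,\dots,s_n\}$. This replacement changes each of them by at most $4\|Z-Z_n\|_1/\mathbb P(D)$ in $L^1(\lambda)$. So the convergence holds in $L^1(\lambda)$. All the functions are dominated by $4z/\mathbb P(D)\in E$, and \eqref{far} follows.

By \eqref{far} we can construct initial sets $\{\emptyset\}=F_0\subset F_1\subset\cdots$, adding one node at a time, such that
\[
d_n=\max_v|z_{F_{n+1},v}-z_{F_n,v|F_n}|\quad\text{satisfies}\quad\|d_n\|_E\le2^{-n}.
\]
We return infinitely often to each selected node that is not a leaf of $\T$, so that $\mathcal S=\bigcup_nF_n$ is a full subtree. The function $h=z+\sum_nd_n\in E$ dominates every $z_{F_n,v}$.

The functions $\pm g_{F_n,v}$ are the extreme points of the unit ball of $\operatorname{span}\{e_s:s\in F_n\}$. By \eqref{jensen}, outside one null set, $T_\omega$ has norm at most $h(\omega)$ on $\operatorname{span}\{e_s:s\in\mathcal S\}$. Extend $T_\omega$ by continuity, and put $T_\omega=0$ on that null set. The identity $(Tg)(\omega)=T_\omega g$ follows by approximation.
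\end{proof}

For countable $K$ we also need two selection principles. A tree is \emph{well founded} if it has no infinite branch.

\begin{lem}
Let $\T$ be a well founded tree.
\begin{itemize}
\item[(a)] Every finite coloring of the leaves is constant on the leaves of some full subtree.
\item[(b)] Suppose that $\T\ne\{\emptyset\}$, that each leaf $b$ is assigned a measure $\mu_b$ on $K_\T$ of norm at most one, and that $\eta>0$. There is a full subtree $\mathcal S$ such that, for every leaf $b$ of $\mathcal S$,
\[
\sum_{(m)\in\mathcal S,\ (m)\not\preceq b}|\mu_b|(A_{(m)})\le\eta .
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows by induction on the rank. Choose a monochromatic full subtree above each child of the root, and keep infinitely many children that receive the same color.

For (b), put $\rho_b(m)=|\mu_b|(A_{(m)})$ when $b$ is a leaf. At any other node $s$, fix a free ultrafilter on its children $t$, and define recursively $\rho_s(m)=\lim_t\rho_t(m)$. Then $\sum_m\rho_s(m)\le1$ for every $s$.

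Starting from the root, build a full subtree one node at a time. At step $j\ge1$ we add a child $t$ of a selected node $s$, subject to two conditions:
\begin{itemize}
\item $|\rho_t(m)-\rho_s(m)|\le\eta4^{-j}$ for every previously selected $(m)$;
\item if $t=(m)$, then $\rho_u(m)\le\eta4^{-j}$ for every previously selected $u$.
\end{itemize}
The first condition holds on a member of the ultrafilter and the second on a cofinite set, so the choice is possible.

Suppose that $(m)$ was selected at step $j$ and that $b$ is a selected leaf with $(m)\not\preceq b$. Let $u$ be the longest initial segment of $b$ selected before step $j$. Following the path from $u$ to $b$ gives $\rho_b(m)\le\eta\sum_{i\ge j}4^{-i}$. Summing over $j$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem 1]
Since $X$ embeds in $E(X)$, only one implication needs proof. In each case below we choose a tree $\T$ with $C(K_\T)$ isomorphic to $C(K)$, whose full subtrees have the same form as $\T$. Let $T:C(K_\T)\to E(X)$ be an isomorphic embedding. We may assume that $X$ is separable and, after passing to a full subtree, that the conclusion of Proposition 1 holds on $\T$. There is then $c>0$ such that
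\begin{equation}\label{lower}
\int\|T_\omega g\|\,d\lambda(\omega)\ge c\|g\|\qquad(g\in C(K_\T)).
\end{equation}
Otherwise, for some unit vectors $g_n$, the functions $\|T_\omega g_n\|\le h(\omega)$ would tend to zero in measure and hence in $E$.

\medskip\noindent
\emph{Case 1: $K$ is uncountable.} By Milutin's theorem we can take for $\T$ the tree of all finite sequences. We use the following theorem of Rosenthal \cite{Ro}: if $S$ is an operator from a separable $C(K)$ space into $X$ and $S^*(X^*)$ is nonseparable, then $X$ contains a copy of $C[0,1]$.

Suppose that $X$ contains no copy of $C[0,1]$. For each $\omega$ the set of measures $T_\omega^*(X^*)$ is separable, so only countably many points are atoms of any of its members. For an infinite branch $b$, the functions $e_{b|n}$ converge boundedly to $\chi_{\{b\}}$. Hence, for each $\omega$, the sequence $(T_\omega e_{b|n})_n$ is weakly null for all but countably many $b$.

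The sequences that are not weakly null form an analytic subset of $X^\N$, being the projection of a Borel subset of $X^\N\times(B_{X^*},w^*)$. Analytic sets are universally measurable. We can therefore apply Fubini's theorem to the product of $\lambda$ with an atomless probability on the infinite branches. It gives one branch $b$ such that $(T_\omega e_{b|n})_n$ is weakly null for almost every $\omega$.

Functionals on $L^1(\lambda,X)$ are represented by bounded weak$^*$ measurable functions. By dominated convergence, $(Te_{b|n})_n$ is weakly null in $L^1(\lambda,X)$. By \eqref{lower}, $(e_{b|n})_n$ is weakly null in $C(K_\T)$. This contradicts $e_{b|n}(b)=1$.

\medskip\noindent
\emph{Case 2: $K$ is countable.} Call the tree with one node \emph{$0$-uniform}. For a countable ordinal $\beta>0$, call a tree \emph{$\beta$-uniform} if the trees above the children of its root are $\beta_k$-uniform, where $\beta_1\le\beta_2\le\dots<\beta$ and $\sup_k(\beta_k+1)=\beta$. Three facts follow by induction.
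\begin{itemize}
\item Full subtrees of a $\beta$-uniform tree are $\beta$-uniform.
\item The compact space of such a tree is homeomorphic to the ordinal interval $K_\beta=[1,\omega_0^\beta]$.
\item Attaching a $\beta$-uniform tree at each leaf of a $\beta'$-uniform tree gives a $(\beta+\beta')$-uniform tree.
\end{itemize}

By the classification of Bessaga and Pe\l czy\'nski \cite{BP}, $C(K)$ is isomorphic to $C(K_\gamma)$ for some $\gamma=\omega_0^\alpha$. Choose nondecreasing $\beta_n<\gamma$ with $\sup_n(\beta_n+1)=\gamma$. Above the node $(n)$ place $n$ successive layers of $\beta_n$-uniform trees. Since $\beta_n\cdot n<\gamma$, the resulting tree $\T$ is $\gamma$-uniform. A full subtree has the same form, with $n$ restricted to an infinite set.

For a leaf $b$ above $(n)$, let
\[
(n)=s_0(b)\preceq s_1(b)\preceq\dots\preceq s_n(b)=b
\]
be the nodes at which the layers begin and end. These nodes coincide if $\beta_n=0$. Put $u_b=\frac1n\sum_{i=1}^ne_{s_i(b)}$, a unit vector, and $\varphi_b(\omega)=\|T_\omega u_b\|$. At every other node $s$ define recursively $\varphi_s=\limsup_t\varphi_t$, where $t$ runs through the children of $s$.

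We have $\varphi_s\le h$. By \eqref{lower} and Fatou's lemma, $\int\varphi_s\,d\lambda\ge c$ for every $s$. Choose $\delta>0$ with $\delta\int h\,d\lambda<c$, and then $\omega$ with $\varphi_\emptyset(\omega)>\delta h(\omega)$. The nodes all of whose initial segments $t$ satisfy $\varphi_t(\omega)>\delta h(\omega)$ form a full subtree, and we pass to it.

Put $S=T_\omega/h(\omega)$. For each leaf $b$ there is a unit functional $x_b^*$ such that the measure $\mu_b=S^*x_b^*$ satisfies $\|\mu_b\|\le1$ and $\mu_b(u_b)>\delta$. Discard the nodes $(n)$ with $n<16/\delta^2$, together with their cones.

Let $b$ be a leaf above $(n)$. More than $\delta n/2\ge8/\delta$ indices $i$ satisfy $\mu_b(A_{s_i(b)})>\delta/2$. The sets $A_{s_{i-1}(b)}\setminus A_{s_i(b)}$ are disjoint, so fewer than $8/\delta$ of them have $|\mu_b|$-measure greater than $\delta/8$. Hence some $i\in\{1,\dots,n\}$ satisfies
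\begin{equation}\label{layer}
\mu_b(A_{s_i(b)})>\delta/2,\qquad|\mu_b|(A_{s_{i-1}(b)}\setminus A_{s_i(b)})\le\delta/8 .
\end{equation}
Apply Lemma 1(a) above each $(n)$, and then Lemma 1(b) with $\eta=\delta/8$. We obtain a full subtree $\mathcal S$ on which \eqref{layer} holds with $i=i_n$ depending only on $n$.

For each $(n)\in\mathcal S$, fix a node $t_n\in\mathcal S$ at which layer $i_n$ begins. Let $Y_n$ be the closed span of the $e_s$ with $s$ in the layer of $\mathcal S$ starting at $t_n$. Then $Y_n$ is isometric to $C(K_{\beta_n})$. Its elements vanish outside $A_{t_n}$ and are constant on $A_{s_{i_n}(b)}$ for each leaf $b\succeq t_n$ of $\mathcal S$. The norm of an element is the supremum of the absolute values of these constants, because the leaves of a well founded tree are dense in its compact space.

If $g$ is a unit vector in the algebraic sum of the $Y_n$, there are therefore $n$ and $b$ such that $g$ is constant on $A_{s_{i_n}(b)}$, with absolute value at least $3/4$. Then
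\[
\|Sg\|\ge|\mu_b(g)|\ge\frac34\cdot\frac\delta2-\frac\delta8-\frac\delta8=\frac\delta8 .
\]
So $X$ contains a copy of $(\sum_nY_n)_{c_0}$. This space is a hyperplane of $C(K_\gamma)$ and is isomorphic to $C(K_\gamma)$. The proof is complete.
\end{proof}

\section{COMPLEMENTED COPIES OF $L^1$}

Let $\Delta=\{-1,1\}^\N$, with Haar measure $m$ and coordinate functions $r_n$. In this section $L^q$ means $L^q(\Delta,m)$, and $\langle f,g\rangle=\int fg\,dm$. Let $\D_n$ be the space of functions of the first $n$ coordinates, let $\D=\bigcup_{n\ge0}\D_n$, and let $\E_n$ be the conditional expectation onto $\D_n$. We put $\E_{-1}=0$.

\begin{thm}
There is a separable Banach space $X$ with the following properties.
\begin{itemize}
\item[(a)] No subspace of $X$ is isomorphic to $L^1$.
\item[(b)] For every $1<p\le\infty$ and $\eps>0$, the space $L^p([0,1],X)$ has a subspace which is $(1+\eps)$-isomorphic to $L^1$ and is the range of a projection of norm at most $1+\eps$. The same is true of $C(\Delta,X)$.
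\end{itemize}
\end{thm}

We first construct norms $\|\cdot\|_\omega\le\|\cdot\|_1$ that depend on a random parameter $\omega$. For a fixed function, passing to $\|\cdot\|_\omega$ loses little on average. For a fixed $\omega$, however, the completion contains no copy of $L^1$. We then glue these norms together.

The parameter space is $\Omega=\prod_{j\ge1}I_j$, where $I_j=\{1,\dots,16^j\}$, and $\lambda$ is the product of the uniform probabilities. We write $\omega|n=(\omega_1,\dots,\omega_n)$. The space $\Omega$ is homeomorphic to $\Delta$, and as a measure space it is isomorphic to $[0,1]$.

A subset of the unit sphere of a Hilbert space is \emph{asymptotic} if it is at distance zero from the unit sphere of every infinite-dimensional closed subspace. We use the theorem of Odell and Schlumprecht \cite[Sections 1 and 3]{OS} in the following form. There are asymptotic sets $C_k$ in $\ell^2$ and numbers $\eps_k\downarrow0$ such that $|\langle x,y\rangle|\le\eps_{\min(k,l)}$ whenever $x\in C_k$, $y\in C_l$ and $k\ne l$.

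\begin{lem}
There are norms $|\cdot|_\omega$ on $L^2$ and $|\cdot|^*_\omega$ on $\D$, $\omega\in\Omega$, with the following properties.
\begin{itemize}
\item[(a)] We have $|\E_nf|_\omega\le|f|_\omega\le\|f\|_2$ and $|\langle f,g\rangle|\le|f|_\omega|g|_\omega^*$. On $\D_n$ both norms depend only on $\omega|n$.
\item[(b)] For every $q<\infty$ there is $c_q$ such that $\big(\int(|g|^*_\omega)^q\,d\lambda\big)^{1/q}\le c_q\|g\|_2$ for all $g\in\D$.
\item[(c)] Given finitely many points $\omega^l\in\Omega$, operators $B_l:\ell^2\to L^2$ and $\eta>0$, there is a finitely supported unit vector $a\in\ell^2$ with $|B_la|_{\omega^l}<\eta$ for all $l$.
\end{itemize}
\end{lem}

\begin{proof}
For each $j$ choose asymptotic sets $H_{j,i}$, $i\in I_j$, in $L^2$ such that vectors from different sets have inner product at most $16^{-j}$ in absolute value. If one vector is chosen from each set, their Gram matrix has norm at most $2$. Therefore
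\begin{equation}\label{bessel}
\sum_{i\in I_j}\sup_{x\in H_{j,i}}\langle g,x\rangle^2\le2\|g\|_2^2 .
\end{equation}
For $g\in\D$ and $f\in L^2$ define
\begin{align*}
\nu_{j,i}(g)&=\sup_{n\ge j}\ \sup_{x\in H_{j,i}}|\langle(\E_n-\E_j)g,x\rangle|,\\
|g|_\omega^*&=\max\Big\{\|g\|_2,\ \sup_j\,j\,\nu_{j,\omega_j}(g)\Big\},\\
|f|_\omega&=\sup\{\langle f,g\rangle:g\in\D,\ |g|^*_\omega\le1\}.
\end{align*}
Each $\E_n$ is contractive for $\nu_{j,i}$, and $\nu_{j,i}$ vanishes on $\D_n$ when $j\ge n$. This gives (a).

For (b), let $\|g\|_2=1$. The sequence $((\E_n-\E_j)g)_{n\ge j}$ starts at $0$ and has orthogonal increments. Select successively the first term at distance greater than $2^{-j}$ from the last selected one, starting from $0$. At most $4^j$ nonzero terms are selected, and every term is within $2^{-j}$ of a selected one. By \eqref{bessel},
\[
\int\nu_{j,\omega_j}(g)^2\,d\lambda\le2\cdot4^{-j}+2\cdot4^j\cdot2\cdot16^{-j}=6\cdot4^{-j}.
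\]
Since $\nu_{j,i}(g)\le1$, for $q\ge2$ we obtain $\int(|g|_\omega^*)^q\,d\lambda\le1+6\sum_jj^q4^{-j}$. This proves (b).

For (c), let $Y$ be an infinite-dimensional closed subspace of $L^2$ and let $j\ge1$. Choose a unit vector $y\in Y\cap\ker\E_j$ and $x\in H_{j,\omega_j}$ with $\|y-x\|_2\le1/j$. By definition $|(I-\E_j)x|_\omega\le1/j$, so $|y|_\omega\le2/j$. Thus the identity from $L^2$ into the completion of $(L^2,|\cdot|_\omega)$ is strictly singular. It follows that $a\mapsto(B_la)_l$ is strictly singular as a map into the finite direct sum of these completions. In particular it is not bounded below, and (c) follows.
\end{proof}

Next we define the sets on which the norm will be reduced. For $N\ge1$ and $g\in\D$ put, pointwise on $\Delta$,
\[
O_N(g)=\sup_{0\le a_0\le\dots\le a_N}\Big(\frac1N\sum_{i=1}^N|\E_{a_i}g-\E_{a_{i-1}}g|^2\Big)^{1/2},
\]
and let
\[
\Gamma_N=\{f\in L^2:\ |\langle f,g\rangle|\le1\text{ for all }g\in\D\text{ with }O_N(g)\le1\text{ everywhere}\}.
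\]
This set is closed and absolutely convex. Since $O_N(g)\le2\|g\|_\infty$, its elements satisfy $\|f\|_1\le2$. Stopping the martingale $(\E_ag)_a$ at a bounded stopping time is a self-adjoint operation which does not increase $O_N(g)$. Hence $\Gamma_N$ is invariant under such stopping, and in particular under each $\E_n$.

\begin{lem}
If $f\in\Gamma_N$, then $\int\min(|f|,1)\,dm\le68N^{-1/8}$.
\end{lem}

\begin{proof}
First let $g\in\D$ with $\|g\|_\infty\le1$, and write $g_a=\E_ag$. We use the standard count of martingale jumps. Put $\theta=N^{-1/4}$, $\rho_0=0$ and
\[
\rho_{k+1}=\inf\{a>\rho_k:|g_a-g_{\rho_k}|>\theta\}.
\]
Let $J$ be the number of $k\ge1$ with $\rho_k<\infty$. Orthogonality gives $\theta^2\int J\,dm\le1$. If $(a,b]$ contains no $\rho_k$, then $|g_b-g_a|\le2\theta$. Thus $O_N(g)^2\le4\theta^2+4J/N$, and so $\int O_N(g)^2\,dm\le8N^{-1/2}$.

Stop $(g_a)$ at the first $a$ for which $O_N(g_a)>N^{-1/8}$, if there is one, and call the resulting function $g'$. The last jump has size at most $2$. Hence $g'\in\D$, $\|g'\|_\infty\le1$, and
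\begin{equation}\label{correct}
O_N(g')\le N^{-1/8}+2N^{-1/2}\le3N^{-1/8},\qquad m(g'\ne g)\le8N^{-1/4}.
\end{equation}

By approximation it suffices to prove the lemma for $f\in\Gamma_N\cap\D$. Put $t=2N^{1/8}$. Stop $(\E_af)$ when $\E_a|f|$ first exceeds $t$, obtaining $f'\in\Gamma_N\cap\D$. Since $\|f\|_1\le2\le t$ and $\E_a|f|\le2\E_{a-1}|f|$, we have $|f'|\le2t$ and $m(f'\ne f)\le2/t$. Apply \eqref{correct} to $g=\operatorname{sign}f'$:
\[
\|f'\|_1=\langle f',g'\rangle+\langle f',g-g'\rangle\le3N^{-1/8}+32tN^{-1/4}=67N^{-1/8}.
\]
Adding $m(f'\ne f)\le N^{-1/8}$ finishes the proof.
\end{proof}

Put $\eta_1=1/2$. Given $\eta_k$, use Lemma 3 to choose $N_k\ge2$ such that $m(|f|>\eta_k)\le\eta_k$ for all $f\in k\Gamma_{N_k}$. Then put $M_k=k^22^{N_k}$ and $\eta_{k+1}=\min(\eta_k/2,\,M_k^{-2}/8)$. Define
\begin{align*}
W_k&=\{f\in k\Gamma_{N_k}:\ \E_kf=0,\ \|f\|_2\le M_k\},\\
W_k(\omega)&=\{f\in W_k:\ |f|_\omega\le1\}.
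\end{align*}
These sets are absolutely convex, weakly compact in $L^2$, and invariant under every $\E_n$.

For finitely many $w_k\in W_k$ and $t_k\ge0$ we have
\begin{equation}\label{disjoint}
\sum_kt_k\|w_k\|_1\le\Big\|\sum_kt_kw_k\Big\|_1+2\sum_kt_k .
\end{equation}
Indeed, the sets $B_k=\{|w_k|>\eta_k\}\setminus\bigcup_{l>k}\{|w_l|>\eta_l\}$ are disjoint, and
\[
\|w_k\chi_{\Delta\setminus B_k}\|_1\le\eta_k+M_k\Big(\sum_{l>k}\eta_l\Big)^{1/2}\le1 .
\]

For $f\in L^1$ define
\[
\|f\|_\omega=\inf\Big\{\|v\|_1+\sum_kt_k:\ f=v+\sum_kt_kw_k,\ v\in L^1,\ t_k\ge0,\ w_k\in W_k(\omega)\Big\},
\]
where the sums are finite. Applying $\E_n$ to a decomposition and using Lemma 2(a), we obtain
\begin{gather}
\|\E_nf\|_\omega\le\|f\|_\omega\le\|f\|_1,\quad\text{and on $\D_n$, $\|\cdot\|_\omega$ depends only on $\omega|n$};\label{adapted}\\
|\langle f,g\rangle|\le\|f\|_\omega\max(\|g\|_\infty,|g|_\omega^*)\qquad(g\in\D).\label{dual}
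\end{gather}
In particular $\|\cdot\|_\omega$ is a norm. The next lemma lifts operators into this norm to operators on $L^1$, up to two error terms.

\begin{lem}
Let $u:\D\to\D$ be linear, with $\|uf\|_\omega\le\|f\|_1$, and let $\eps>0$. There are operators $V:L^1\to L^1$ and $R:L^1\to L^2$, with $\|V\|\le2$, and a nonnegative $\varphi\in L^\infty$ with $\int\varphi\,dm\le\eps$, such that
\[
\|uf-Vf-Rf\|_\omega\le\langle|f|,\varphi\rangle\qquad(f\in\D).
\]
\end{lem}

\begin{proof}
For each cylinder set $A$ write
\[
u(\chi_A/m(A))=v_A+\sum_kt_{k,A}w_{k,A},\qquad\|v_A\|_1+\sum_kt_{k,A}\le2,
\]
as in the definition of $\|\cdot\|_\omega$. Summing over the cylinders of length $n$, put
\[
V_nf=\sum_A\langle f,\chi_A\rangle v_A,\quad R_{k,n}f=\sum_A\langle f,\chi_A\rangle t_{k,A}w_{k,A},\quad\tau_{k,n}=\sum_At_{k,A}\chi_A .
\]
Then $\|V_n\|\le2$, $\sum_k\tau_{k,n}\le2$ and $R_{k,n}f\in\langle|f|,\tau_{k,n}\rangle W_k(\omega)$. For $f\in\D_n$ we have $uf=V_nf+\sum_kR_{k,n}f$.

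Let $n$ tend to infinity along a free ultrafilter. Let $Vf$ be the weak$^*$ limit of $V_nf$ in $C(\Delta)^*$, let $R_kf$ be the weak limit of $R_{k,n}f$ in $L^2$, and let $\tau_k$ be the weak$^*$ limit of $\tau_{k,n}$ in $L^\infty$. Then
\[
\|V\|\le2,\qquad\tau_k\ge0,\qquad\sum_k\tau_k\le2,\qquad R_kf\in\langle|f|,\tau_k\rangle W_k(\omega).
\]

We must show that $V$ takes its values in $L^1$. Fix $f\in\D$. The operator $\E_j$ is weak$^*$ continuous on measures and annihilates $W_k$ for $k\ge j$. Hence
\[
\E_juf=\E_jVf+\sum_{k<j}\E_jR_kf .
\]
By \eqref{disjoint} and the invariance of $W_k$,
\[
\sum_{k<j}\|\E_jR_kf\|_1\le\|uf\|_1+6\|f\|_1 .
\]
Letting $j\to\infty$ gives $\sum_k\|R_kf\|_1<\infty$. The integrable function $uf-\sum_kR_kf$ has the same conditional expectations as the measure $Vf$, so the two are equal. By density, $V(L^1)\subset L^1$.

It remains to take $R=\sum_{k\le k_0}R_k$ and $\varphi=\sum_{k>k_0}\tau_k$ with $k_0$ large, and to note that $\|R_kf\|_\omega\le\langle|f|,\tau_k\rangle$.
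\end{proof}

The following proposition is the main estimate. It produces one function on which finitely many given operators are all small, and whose modulus behaves almost like the constant $1$ against a given compact set.

\begin{prop}
Let $(\omega^l)$ be a finite family in $\Omega$, and let $u_l:\D\to\D$ be linear maps with $\|u_lf\|_{\omega^l}\le\|f\|_1$. Let $\Phi$ be a relatively compact subset of $L^2$ consisting of nonnegative functions, and let $\eps>0$. There is $z\in\D$ such that
\begin{gather*}
\|z\|_1\ge\tfrac14,\qquad\|u_lz\|_{\omega^l}\le\eps\quad\text{for all }l,\\
\langle|z|,\varphi\rangle\le\int\varphi\,dm+\eps\quad\text{for all }\varphi\in\Phi .
\end{gather*}
\end{prop}

\begin{proof}
It suffices to obtain the second inequality with $10\eps$ in place of $\eps$. Let $V_l,R_l,\varphi_l$ be given by Lemma 4. Let $P_l$ be the modulus of $V_l$. This is a positive operator on $L^1$ with $\|P_l\|\le2$ and $|V_lf|\le P_l|f|$. Positivity gives the pointwise inequality
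\begin{equation}\label{cs}
P_l|fg|\le(P_lf^2)^{1/2}(P_lg^2)^{1/2}\qquad(f,g\in L^2).
\end{equation}

Choose an integer $k\ge\max(2,1/\eps)$ so large that, for every $l$, the integral of $P_l1$ outside $B_l=\{P_l1\le k\}$ is at most $\eps$. Put $V_l'=\chi_{B_l}V_l$ and $\psi_l=P_l^*\chi_{\Delta\setminus B_l}$. Then $\int\psi_l\,dm\le\eps$ and
\[
\|(V_l-V_l')f\|_1\le\langle|f|,\psi_l\rangle,\qquad\|V_l'f\|_2\le\sqrt{2k}\,\|f\|_2\le k\|f\|_2,
\]
the last estimate by \eqref{cs}. Add all the $\varphi_l$ and $\psi_l$ to $\Phi$. Set $N=N_k$, $\eta=1/(kN^2)$, $a_0=k$ and $p_0=1$.

For $i=1,\dots,N$ we choose, in this order, an index $n_i$, a finite Rademacher sum $y_i$ with $\|y_i\|_2=1$, and an integer $a_i>a_{i-1}$. The index $n_i$ exceeds all Rademacher indices used earlier, and those used in $y_i$ exceed $n_i$. With
\[
p_i=p_{i-1}(1+r_{n_i}),\qquad z_i=p_iy_i,
\]
we require the following, for all $l$ and all $\varphi\in\Phi$:
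\begin{itemize}
\item[(i)] $\|\E_{a_{i-1}}P_l(p_i-p_{i-1})\|_1\le\eta$ and $|\langle p_i-p_{i-1},\varphi\rangle|\le\eta$;
\item[(ii)] $\|\E_{a_{i-1}}V_l'z_i\|_1\le\eta$, $\|R_lz_i\|_1\le\eta$ and $\langle|z_i|,\varphi\rangle\le\langle p_i,\varphi\rangle+\eta$;
\item[(iii)] $|V_l'z_i|_{\omega^l}\le\eta$;
\item[(iv)] $\|(I-\E_{a_i})V_l'z_i\|_1\le\eta$.
\end{itemize}

Condition (i) holds for all large $n_i$, since $p_{i-1}r_n\to0$ weakly in $L^2$. For (ii), the Dunford--Pettis property of $L^1$ shows that $y\mapsto R_l(p_iy)$ is compact on $L^2$. The map $y\mapsto\E_{a_{i-1}}V_l'(p_iy)$ has finite rank. Also, if $n\ge n_i$ and $y$ is a unit vector of $L^2$ in the span of $(r_j)_{j>n}$, independence gives
\[
\langle p_i|y|,\varphi\rangle\le\langle p_i,\varphi\rangle+2^i\|\varphi-\E_n\varphi\|_2 .
\]
So for $n$ large enough, (ii) holds for every such $y$. Lemma 2(c), applied to the maps $y\mapsto V_l'(p_iy)$ on this span, gives a $y_i$ that also satisfies (iii). Finally (iv) holds for large $a_i$.

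Put $z=\frac1N\sum_{i=1}^Nz_i$. Let $D_i$ be the set on which $r_{n_1}=\dots=r_{n_i}=1$ and, if $i<N$, $r_{n_{i+1}}=-1$. These sets are disjoint, and $m(D_i)\ge2^{-i-1}$. On $D_i$ we have $Nz=\sum_{j\le i}2^jy_j$. This Rademacher sum is independent of $D_i$ and has $L^2$ norm at least $2^i$. By Khintchine's inequality its $L^1$ norm is at least $2^{i-1}$. Hence $\|z\|_1\ge1/4$. By (i) and (ii),
\begin{equation}\label{flat}
\langle|z|,\varphi\rangle\le\int\varphi\,dm+(N+1)\eta\le\int\varphi\,dm+\eps\qquad(\varphi\in\Phi).
\end{equation}

Now fix $l$ and omit it from the notation. Define
\[
w=\frac1N\sum_{i=1}^N(\E_{a_i}-\E_{a_{i-1}})V'z_i .
\]
Then $\|w-V'z\|_1\le2\eta$, $\E_kw=0$, $\|w\|_2\le k2^N$ and $|w|_\omega\le2\eta$. We claim that $w\in3\Gamma_N$.

Let $g\in\D$ with $O_N(g)\le1$, and put $\delta_i=(\E_{a_i}-\E_{a_{i-1}})g$. Then $\sum_i\delta_i^2\le N$ everywhere. By \eqref{cs}, $|V'z_i|\le(P(p_iy_i^2))^{1/2}(Pp_i)^{1/2}$, and $\int P(p_iy_i^2)\,dm\le2$. The Cauchy--Schwarz inequality gives
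\[
|\langle w,g\rangle|^2=\Big|\frac1N\sum_i\langle V'z_i,\delta_i\rangle\Big|^2\le\frac2N\sum_i\langle\delta_i^2,Pp_i\rangle .
\]
The function $\delta_i^2$ belongs to $\D_{a_i}$ and is at most $N$. By (i), $\|\E_{a_i}P(p_N-p_i)\|_1\le N\eta$. Consequently
\[
\frac1N\sum_i\langle\delta_i^2,Pp_i\rangle\le\Big\langle\frac1N\sum_i\delta_i^2,\,Pp_N\Big\rangle+N^2\eta\le2+1 .
\]
Thus $|\langle w,g\rangle|\le\sqrt6$, which proves the claim.

It follows that $(k/3)w\in W_k(\omega)$, so $\|w\|_\omega\le3/k\le3\eps$. Using \eqref{flat} for $\varphi_l$ and $\psi_l$, we conclude that
\begin{align*}
\|uz\|_\omega&\le\|uz-Vz-Rz\|_\omega+\|Rz\|_1+\|(V-V')z\|_1+\|V'z-w\|_1+\|w\|_\omega\\
&\le2\eps+\eta+2\eps+2\eta+3\eps\le10\eps.\qedhere
\end{align*}
\end{proof}

We can now define $X$. In the rest of the section a \emph{node} is a finite sequence $\sigma=\omega|n$, where $\omega\in\Omega$ and $n=|\sigma|\ge0$. Let $X_0$ be the space of finitely supported families $x=(x_\sigma)$ with $x_\sigma\in(\E_{|\sigma|}-\E_{|\sigma|-1})\D$. For $x\in X_0$ set
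\begin{align*}
Q_\omega x&=\sum_{n\ge0}x_{\omega|n}\in\D,\\
q_\sigma(x)&=\sup\{\|(I-\E_{n-1})Q_\omega x\|_\omega:\ \omega\text{ extends }\sigma,\ n\ge|\sigma|\},\\
[x]_j&=2^{-j}\sup_{\mathcal A}\sum_{\sigma\in\mathcal A}q_\sigma(x)\qquad(j\ge0).
\end{align*}
Here $\mathcal A$ runs through the antichains, that is, sets of pairwise incomparable nodes, with at most $2^j$ elements. Note that $q_\tau\le q_\sigma$ when $\tau$ extends $\sigma$, and that
\begin{equation}\label{seminorms}
[x]_j\le q_\emptyset(x)\le2\sup_\omega\|Q_\omega x\|_\omega .
\end{equation}
Only finitely many $q_\sigma(x)$ are nonzero, so
\[
\|x\|=\max\Big\{\sup_\omega\|Q_\omega x\|_\omega,\ \frac14\sum_{j\ge0}[x]_j\Big\}
\]
is a finite norm on $X_0$. Let $X$ be the completion. It is separable.

\begin{proof}[Proof of Theorem 2(b)]
For $f\in\D$, let $J_\omega f\in X_0$ have coordinate $(\E_n-\E_{n-1})f$ at $\omega|n$ for every $n$, and zero elsewhere. Then $Q_\omega J_\omega f=f$, and every $Q_{\omega'}J_\omega f$ has the form $\E_nf$. Moreover $q_\sigma(J_\omega f)\le2\|f\|_1$, and this quantity vanishes unless $\omega$ extends $\sigma$. An antichain contains at most one such $\sigma$. Thus $[J_\omega f]_j\le2^{1-j}\|f\|_1$, and $\|J_\omega f\|\le\|f\|_1$.

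The function $\omega\mapsto J_\omega f$ is locally constant. So $(Tf)(\omega)=J_\omega f$ extends to a contraction $T:L^1\to C(\Omega,X)$.

Let $1<p<\infty$, with conjugate exponent $q$. For a locally constant $F:\Omega\to X_0$, put
\[
SF=\int Q_\omega F(\omega)\,d\lambda(\omega)\in\D .
\]
By \eqref{dual}, H\"older's inequality and Lemma 2(b),
\[
|\langle SF,g\rangle|\le\|F\|_{L^p(\lambda,X)}\,(\|g\|_\infty+c_q\|g\|_2)\qquad(g\in\D).
\]
Such functions $F$ are dense. Hence $S$ extends to an operator from $L^p(\lambda,X)$ to $L^1$, and $ST$ is the identity.

If $B\subset\Delta$ is a cylinder set, testing against functions $g$ supported in $B$ gives $\|\chi_BS\|\le1+c_q\,m(B)^{1/2}$. For $m(B)$ small enough, the subspace $T(L^1(B))$ and the projection $T\chi_BS$ have the required properties. For $L^\infty(\lambda,X)$ and $C(\Omega,X)$, compose $S$ with their contractive inclusions into $L^2(\lambda,X)$.
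\end{proof}

\begin{proof}[Proof of Theorem 2(a)]
Suppose that $U:L^1\to X$ is an isomorphic embedding. After a small perturbation on the Haar basis and a normalization, we may assume that $U(\D)\subset X_0$ and $\|U\|\le1$.

Let $q$ be a seminorm on $X_0$ with $q\le C\|\cdot\|$. For a cylinder set $A$, the sums $\sum_{A'\subset A}q(U\chi_{A'})$ over the cylinders $A'$ of length $n$ increase with $n$, and they are bounded by $Cm(A)$. Their limits define a measure with a density $\varphi_q$, where $0\le\varphi_q\le C$. The map $q\mapsto\varphi_q$ is additive, positively homogeneous and monotone, and
\[
q(Uf)\le\langle|f|,\varphi_q\rangle\qquad(f\in\D).
\]
Write $\varphi_\sigma$ for the density associated with $q_\sigma$, and $\psi_j$ for the one associated with $[\,\cdot\,]_j$. Then $\varphi_\sigma\le2$ and $\sum_j\psi_j\le4$. If $\mathcal A$ is an antichain with $2^j$ elements, then
\begin{equation}\label{antichain}
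2^{-j}\sum_{\sigma\in\mathcal A}\varphi_\sigma\le\psi_j .
\end{equation}

For $\delta>0$ let $\mathcal N_\delta=\{\sigma:\int\varphi_\sigma\,dm>\delta\}$. This set is closed under initial segments. Since $\int\psi_j\,dm\to0$, inequality \eqref{antichain} shows that its antichains have bounded size. It therefore has only finitely many maximal chains.

Fix $\eps>0$. Choose $j_0$ such that $\psi=\sum_{j>j_0}\psi_j$ has integral at most $\eps$, and put $\delta=\eps/(j_0+1)$. Choose a nonempty finite family $(\omega^l)$ whose initial segments cover $\mathcal N_\delta$. Let $\mathcal B$ be the set of minimal nodes that are initial segments of no $\omega^l$.

The set $\mathcal B$ is an antichain, and $\int\varphi_\sigma\,dm\le\delta$ for $\sigma\in\mathcal B$. For every $\delta'>0$, only finitely many of its nodes belong to $\mathcal N_{\delta'}$. Since $0\le\varphi_\sigma\le2$, the set
\[
\Phi=\{\psi\}\cup\{\varphi_\sigma:\sigma\in\mathcal B\}
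\]
is relatively compact in $L^2$. Apply Proposition 2 to $u_l=Q_{\omega^l}U$ and $\Phi$, with $\delta$ in place of $\eps$. We obtain $z\in\D$ with $\|z\|_1\ge1/4$ such that $x=Uz$ satisfies
\[
\|Q_{\omega^l}x\|_{\omega^l}\le\delta,\qquad q_\sigma(x)\le2\delta\quad(\sigma\in\mathcal B),\qquad\sum_{j>j_0}[x]_j\le\langle|z|,\psi\rangle\le2\eps .
\]

Let $\omega$ be different from all the $\omega^l$. There is $n\ge1$ with $\omega|n\in\mathcal B$, and then $\omega|(n-1)=\omega^l|(n-1)$ for some $l$. By \eqref{adapted},
\[
\|\E_{n-1}Q_\omega x\|_\omega=\|\E_{n-1}Q_{\omega^l}x\|_{\omega^l}\le\delta,
\]
while $\|(I-\E_{n-1})Q_\omega x\|_\omega\le q_{\omega|n}(x)\le2\delta$. Hence $\sup_\omega\|Q_\omega x\|_\omega\le3\delta$. By \eqref{seminorms},
\[
\sum_{j\ge0}[x]_j\le6\delta(j_0+1)+2\eps=8\eps .
\]
Thus $\|Uz\|\le3\eps$ although $\|z\|_1\ge1/4$. Since $\eps$ is arbitrary, $U$ is not an isomorphic embedding. The theorem is proved.
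\end{proof}

\begin{rem}
For $1<p<\infty$ one cannot take $\eps=0$ in Theorem 2. Suppose that $T:L^1\to L^p(\lambda,Y)$ is an isometry, where $Y$ is any Banach space. The equality case of Minkowski's inequality gives $\|(Tf)(\omega)\|=\|f\|_1\|(T1)(\omega)\|$ almost everywhere for each $f\in\D$. Considering rational-valued $f$ and a suitable single $\omega$, we obtain an isometric copy of $L^1$ in $Y$.
\end{rem}

Theorem 1 and the result of \cite{M1}, which is the case $K=\beta\N$, suggest the following problem.

\medskip\noindent{\bf Question.} Let $K$ be a nonmetrizable compact space and $1\le p<\infty$. If $L^p([0,1],X)$ contains a copy of $C(K)$, must $X$ contain one?

\begin{thebibliography}{99}

\bibitem{AD} S. A. Argyros and P. Dodos, \emph{Genericity and amalgamation of classes of Banach spaces}, Adv. Math. 209 (2007), 666--748.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. 19 (1960), 53--62.

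\bibitem{CM} P. Cembranos and J. Mendoza, \emph{Banach Spaces of Vector-Valued Functions}, Lecture Notes in Math. 1676, Springer, 1997.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{K} S. Kwapie\'n, \emph{On Banach spaces containing $c_0$}, Studia Math. 52 (1974), 187--188.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{M1} J. Mendoza, \emph{Copies of $\ell_\infty$ in $L^p(\mu;X)$}, Proc. Amer. Math. Soc. 109 (1990), 125--127.

\bibitem{M2} J. Mendoza, \emph{Complemented copies of $\ell_1$ in $L^p(\mu;E)$}, Math. Proc. Cambridge Philos. Soc. 111 (1992), 531--534.

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{The distortion problem}, Acta Math. 173 (1994), 259--281; arXiv:math/9204213.

\bibitem{Pe} A. Pe\l czy\'nski, \emph{Banach spaces on which every unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci. 10 (1962), 641--648.

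\bibitem{Pi} G. Pisier, \emph{Une propri\'et\'e de stabilit\'e de la classe des espaces ne contenant pas $\ell^1$}, C. R. Acad. Sci. Paris S\'er. A 286 (1978), 747--749.

\bibitem{R1} N. Randrianantoanina, \emph{Complemented copies of $\ell^1$ and Pe\l czy\'nski's property (V$^*$) in Bochner function spaces}, arXiv:math/9410204.

\bibitem{R2} N. Randrianantoanina, \emph{Complemented copies of $\ell_1$ in spaces of vector valued measures and applications}, arXiv:math/9511206.

\bibitem{RS} N. Randrianantoanina and E. Saab, \emph{The near Radon--Nikodym property in Lebesgue--Bochner function spaces}, arXiv:math/9702216.

\bibitem{Ro} H. P. Rosenthal, \emph{On factors of $C([0,1])$ with non-separable dual}, Israel J. Math. 13 (1972), 361--378.

\bibitem{SS} E. Saab and P. Saab, \emph{A stability property of a class of Banach spaces not containing a complemented copy of $\ell_1$}, Proc. Amer. Math. Soc. 84 (1982), 44--46.

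\bibitem{T2} M. Talagrand, \emph{La propri\'et\'e de Dunford--Pettis dans $C(K,E)$ et $L^1(E)$}, Israel J. Math. 44 (1983), 317--321.

\bibitem{T1} M. Talagrand, \emph{Weak Cauchy sequences in $L^1(E)$}, Amer. J. Math. 106 (1984), 703--724.

\bibitem{T3} M. Talagrand, \emph{The three-space problem for $L^1$}, J. Amer. Math. Soc. 3 (1990), 9--29.

\end{thebibliography}

\end{document}
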